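# A short proof by hand that the Nordstrom–Robinson polar kernels are optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Presman, Shapira and Litsyn constructed nonlinear binary polarization kernels of sizes 14, 15 and 16 and proved that their exponents are the largest possible. Their proof enumerates distance sequences by computer and tests them with a linear programming solver. We give a short, self-contained proof. It uses counting and one cubic identity, and needs no computer and no table of codes.

## 1. The theorem and its history

A *kernel* of size $n$ is a bijection $g:\mathbb F_2^n\to\mathbb F_2^n$. Write $d$ for Hamming distance. The *partial distances* and the *exponent* of $g$ are

$$
D_i=\min\{d(g(u),g(v)) : u,v\text{ first differ in position } i\},
\qquad
E(g)=\frac1n\log_n(D_1\cdots D_n).
$$

The exponent is the rate of polarization of the polar codes built from $g$. This was shown by Korada, Şaşoğlu and Urbanke [1] for linear kernels and by Mori and Tanaka [2] in general. That interpretation is not used below. Put

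$$
(\delta_1,\dots,\delta_{16})=(1,\;2,2,2,2,\;4,4,4,\;6,6,6,\;8,8,8,8,\;16).
$$

**Theorem.** *Let $n\in\{14,15,16\}$.*

**(a)** *Every kernel of size $n$ satisfies $D_1\cdots D_n\le\delta_1\cdots\delta_n$. Equality holds only if $D_1,\dots,D_n$ is a rearrangement of $\delta_1,\dots,\delta_n$.*

**(b)** *Some kernel of size $n$ has $D_i=\delta_i$ for all $i$.*

**(c)** *No linear kernel attains equality in (a).*

*Thus the largest exponents are*

$$
E_{14}=\frac{\log_{14}(27\cdot2^{22})}{14}\approx0.50194,\quad
E_{15}=\frac{\log_{15}(27\cdot2^{25})}{15}\approx0.50773,\quad
E_{16}=\frac{\log_{16}(27\cdot2^{29})}{16}\approx0.52742,
$$

*and only nonlinear kernels attain them.*

### Previous proofs

The best linear exponent of size 16, about $0.51828$, was found in [1]. The values $E_{14},E_{15},E_{16}$ and their superiority over linear kernels are the main result of Presman, Shapira and Litsyn [3]. A journal version with Etzion and Vardy is [4].

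The upper bound in [3] attaches a linear program to each candidate sequence of partial distances. The program couples Delsarte's inequalities for $n$ nested distance distributions, and the feasible sequences are enumerated in *Mathematica*. The lower bound uses tabulated code decompositions that pass through the Nordstrom–Robinson code.

Lin, Lin and Abdel-Ghaffar [5] also studied the optimal kernels of sizes up to 16. They gave two further necessary conditions: a parity condition and a weighted Plotkin inequality, which are Lemmas 4 and 5 of [5]. I rely on Trofimiuk [6] for the account of that paper. In the procedure described in [6], these conditions are combined with code tables and the linear programming test to filter a generated list of sequences. I know of no earlier proof of the theorem that avoids machine computation.

### What is new

The contribution is the proof of (a). We show that counting alone excludes every competing sequence, except those in which $D_2,\dots,D_n$ are even and $D_n=12$. One cubic identity in length 14 excludes these for all three sizes at once. This replaces the enumeration, the linear programs and the tables. The exchange lemma used in [3] to sort the partial distances is also replaced, by a one-line inequality.

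The individual tools are known, and all are proved here. They are the counting arguments of Hamming and Plotkin, the two conditions of [5], and one instance of Delsarte's polynomial method [7]. For (b) we write out the classical description of the Nordstrom–Robinson code by quadratic forms [8, Ch. 15]. For (c) we use Griesmer's residual-code argument [8, Ch. 17].

## 2. The cubic identity

The following property of the Nordstrom–Robinson parameters is classical in substance [7, 8].

**Lemma.** *Let $n\ge14$, and let $C\subseteq\mathbb F_2^n$ be a code in which all distances between distinct words are even and at least 6. If the distance 12 occurs, then $|C|<2^{n-8}$.*

*Proof.* For $p,q\in\mathbb F_2^{14}$, put $\varepsilon_j=(-1)^{p_j+q_j}$ and $s=\sum_j\varepsilon_j=14-2d(p,q)$. Let $e_k$ be the $k$-th elementary symmetric function of the $\varepsilon_j$. Since $\varepsilon_j^2=1$, we have $s^2=14+2e_2$ and $s^3=40e_1+6e_3$. Hence

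$$
(s-2)(s+2)(s+6)=60+36e_1+12e_2+6e_3 .
$$

Sum this over all ordered pairs $(p,q)$ in a code $B\subseteq\mathbb F_2^{14}$ whose distances are even and at least 6.

On the right, each monomial $\prod_{j\in J}\varepsilon_j$ sums to $\big(\sum_{p\in B}\prod_{j\in J}(-1)^{p_j}\big)^2\ge0$. The left side is $3840$ at distance 0, zero at distances 6, 8 and 10, and negative at distances 12 and 14. So $60|B|^2\le3840|B|$. Thus $|B|\le64$, with strict inequality if the distance 12 occurs.

Now take two words of $C$ at distance 12, and choose $n-14$ coordinates in which they agree. Split $C$ into $2^{n-14}$ classes by the values of these coordinates, and delete the coordinates. Every class has at most 64 words, and the class of the chosen pair has fewer. ∎

## 3. The upper bound: proof of (a)

### Step 1. Sorting

Let $g$ be any kernel of size $n$ that maximizes $D_1\cdots D_n$. For $u\neq v$, the definition gives

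$$
d(g(u),g(v))\ge\min\{D_j:u_j\ne v_j\}.
$$

Reorder the input positions by increasing $D_j$. By this inequality, the $i$-th partial distance of the new kernel is at least the $i$-th smallest $D_j$. By maximality it is equal to it. So we may assume $D_1\le\dots\le D_n$.

Fixing the first $i-1$ inputs now gives a code of $2^{n-i+1}$ words with minimum distance at least $D_i$. Let $C_i$ be the code obtained by fixing them to zero, so that $C_1\supset C_2\supset\cdots$.

### Step 2. Counting

Among $M$ words, each coordinate separates at most $M^2/2$ ordered pairs. We use this in two ways.

First apply it to the $2^k$ words of $C_{n-k+1}$. For each input and each $0\le j<k$, exactly $2^j$ other inputs first differ from it in position $n-j$. Therefore

$$
D_n+2D_{n-1}+\dots+2^{k-1}D_{n-k+1}\le2^{k-1}n. \tag{1}
$$

Second, for $i\le n-2$, the pigeonhole principle gives eight words of $C_i$ that agree outside the first $i+2$ coordinates. So $56D_i\le32(i+2)$. In particular,

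$$
D_1=1,\quad D_5\le4,\quad D_8\le5,\quad D_{10}\le6,\quad D_{11}\le7,
\quad\text{and } D_{13}\le8\text{ if }n\ge15. \tag{2}
$$

Next, sphere packing gives

$$
D_4\le2,\qquad D_7\le4,\qquad D_3D_5\le4. \tag{3}
$$

Indeed, the balls of radius 1 around the words of $C_4$ cannot be disjoint, since $1+n>2^3$. The balls of radius 2 around the words of $C_7$ cannot be disjoint, since $1+n+\binom n2>2^6$. If $D_3D_5>4$, then $D_3=2$ and $D_5\ge3$. In that case the $n2^{n-4}$ neighbours of the words of $C_5$ are distinct and lie outside $C_3$. This gives $n2^{n-4}+2^{n-2}\le2^n$, which is false for $n>12$.

### Step 3. The last partial distances

Put

$$
H=\prod_{i=1}^{11}\frac{D_i}{\delta_i},\qquad T=\prod_{i=12}^{n}\frac{D_i}{\delta_i}.
$$

We must show that $HT\le1$, with equality only if $D_i=\delta_i$ for all $i$.

**Claim.** *Always $T\le343/256$. If $D_{12},\dots,D_n$ are even and $D_n\ne12$, then either $T<1$ or $D_i=\delta_i$ for all $i\ge12$.*

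*Proof.* Write $(X,Y,Z)=(D_n,D_{n-1},D_{n-2})$. By (1),

$$
X+2Y\le2n,\qquad X+2Y+4Z\le4n. \tag{4}
$$

Let $n=16$. Averaging these inequalities gives $X+2Y+2Z\le48$. By the AM–GM inequality, $XYZ\le16\cdot8\cdot8$, with equality only at $(16,8,8)$. Since $D_{12}\le D_{13}\le8$, the claim follows.

Let $n=14$ or $15$. For $k=n-11$, inequality (1) is an equality when $D_{12}=\dots=D_n=8$. So $D_{12}\ge8$ forces exactly these values, and we may assume $D_{12}\le7$. There are two cases.

- *Either $n=14$, or $n=15$ and $Z=8$.* Here $T=XYD_{12}/512$, and (4) gives $X+2Y\le28$. Thus $XY\le98$ and $T\le98\cdot7/512=343/256$. If the entries are even and $X\ne12$, then either $X=14$ and $Y\le6$, or $X\le10$ and $Y\le8$. So $T\le84\cdot6/512<1$.

- *$n=15$ and $Z\le7$.* Here $X+2Y\le30$, so $XY\le112$. Thus $T\le112Z^2/4096=7Z^2/256$. This is at most $343/256$, and at most $252/256$ if $Z$ is even. ∎

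### Step 4. Conclusion

Suppose $D_2=1$. By (2), (3) and monotonicity,

$$
H\le\frac{D_2}{2}\cdot\frac{D_8}{4}\cdot\frac{D_{11}}{6}\le\frac12\cdot\frac54\cdot\frac76=\frac{35}{48},
\qquad\text{so}\qquad
HT\le\frac{35}{48}\cdot\frac{343}{256}=\frac{12005}{12288}<1 .
$$

Otherwise $D_2=2$. Then any two words at distance 1 have different first input bits. Since the cube is connected, $u_1$ equals the parity of $g(u)$ up to a constant. So words with the same first input bit are at even distance, and $D_2,\dots,D_n$ are all even. Now (2) and (3) give $D_i\le\delta_i$ for every $i\le11$.

If $D_n\ne12$, the Claim gives $HT\le1$, with equality only if $D_i=\delta_i$ for all $i$.

If $D_n=12$, take two inputs attaining $D_n$, and fix the first eight input bits to their common values. The resulting code has $2^{n-8}$ words, its distances are even and at least $D_9$, and the distance 12 occurs. The Lemma forces $D_9\le4$. Hence $H\le2/3<35/48$, and $HT<1$ as before. This proves (a). ∎

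## 4. The kernels: proof of (b)

Identify the words of length 16 with the functions $\mathbb F_2^4\to\mathbb F_2$, written as multilinear polynomials in $x_1,\dots,x_4$. For $a,b\in\mathbb F_2^3$, put

$$
Q_{a,b}=(a_1x_1+a_2x_2+a_3x_3)x_4+b_1x_2x_3+b_2x_1x_3+b_3x_1x_2 .
$$

We need three facts.

**(i)** *A nonzero polynomial of degree $r$ has weight at least $2^{4-r}$.*

Choose one of its monomials of degree $r$. This monomial survives each of the $2^{4-r}$ assignments to the other variables, so each of these restrictions is nonzero.

**(ii)** *If $a\cdot b=1$ and $F$ is $Q_{a,b}$ plus an affine function, then $F$ has weight 6 or 10.*

Let $A$ be the alternating matrix of coefficients of $Q_{a,b}$. Its determinant is $(A_{12}A_{34}+A_{13}A_{24}+A_{14}A_{23})^2=(a\cdot b)^2=1$. So for $y\ne0$, the function $F(x)+F(x+y)=x^{\mathsf T}Ay+\text{const}$ is balanced in $x$. Therefore

$$
(16-2\operatorname{wt}F)^2=\sum_y\sum_x(-1)^{F(x)+F(x+y)}=16 .
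$$

**(iii)** *Define $\varphi:\mathbb F_2^3\to\mathbb F_2^3$ by $\varphi(a)_i=a_i+a_{i+1}+a_{i+1}a_{i+2}$, with indices modulo 3. Then $c\cdot(\varphi(a+c)+\varphi(a))=1$ for all $a$ and all $c\neq0$.*

On expanding, the terms containing $a$ cancel in pairs. What remains is

$$
\sum_ic_i+\sum_ic_ic_{i+1}+c_1c_2c_3=1+\prod_i(1+c_i)=1 .
$$

Given $u\in\mathbb F_2^{16}$, let $b=(u_6,u_7,u_8)$ and $a=(u_9,u_{10},u_{11})$. Define

$$
\begin{aligned}
g(u)={}&u_1x_1x_2x_3x_4+u_2x_2x_3x_4+u_3x_1x_3x_4+u_4x_1x_2x_4+u_5x_1x_2x_3\\
&+Q_{a,\;b+\varphi(a)}+u_{12}x_4+u_{13}x_3+u_{14}x_2+u_{15}x_1+u_{16}.
\end{aligned}
$$

The coefficients determine $u$, so $g$ is a bijection.

Suppose $u$ and $v$ first differ in position $i$. The nonzero polynomial $g(u)+g(v)$ has degree $4,3,2,1,0$ for $i=1$, $2\le i\le5$, $6\le i\le11$, $12\le i\le15$, $i=16$, respectively. So (i) gives $D_i\ge\delta_i$ unless $9\le i\le11$. For those three values, the quadratic part is $Q_{c,\,\varphi(a+c)+\varphi(a)}$ with $c\ne0$. Then (ii) and (iii) give $D_i\ge6=\delta_i$.

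For $n=15$, set $u_{16}=0$ and delete the coordinate $x=0000$. For $n=14$, also set $u_{15}=0$ and delete $x=1000$. All remaining words vanish at the deleted coordinates, so no distance changes. We obtain a kernel of each size $n$ with $D_i\ge\delta_i$ for all $i\le n$. By (a), all these inequalities are equalities. ∎

## 5. Linear kernels: proof of (c)

Suppose a linear kernel attains equality in (a). Step 1 preserves linearity, so we may assume $D_i=\delta_i$. Then $C_9$ is a linear code of dimension $n-8$ and minimum distance exactly 6. Choose $w\in C_9$ of weight 6 and delete its support.

If $p\in C_9\setminus\{0,w\}$ has weight $r$ on the remaining coordinates, then

$$
6+2r=\operatorname{wt}(p)+\operatorname{wt}(p+w)\ge12,
$$

so $r\ge3$. We obtain a code of length $n-6$, dimension $n-9$ and minimum distance at least 3. Packing balls of radius 1 gives $1+(n-6)\le2^3$, which is false for $n\ge14$. ∎

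## 6. Remark on sizes 12 and 13

Table 1 of [3] also lists computed upper bounds for $n=12$ and $n=13$. They say that $D_1\cdots D_n$ is at most $72\,\delta_1\cdots\delta_{10}$ and $80\,\delta_1\cdots\delta_{11}$, respectively. The same counting recovers both, since sorting, parity and (1) hold for every $n$.

For $n=13$, inequalities (2) and (3) hold as stated, and $X+2Y\le26$. If $D_2=2$, then $H\le1$ and $X,Y$ are even with $Y\le X\le12$, so $XY\le80$. If $D_2=1$, then $H\cdot XY\le\frac{35}{48}\cdot84<80$.

For $n=12$, inequality (1) gives $D_{11}D_{12}\le72$. The bounds on $D_1,D_4,D_7,D_8,D_{10}$ still hold. Also $D_5\le3$, since otherwise deleting one coordinate of $C_5$ would give $2^8$ disjoint balls of size 12 in $\mathbb F_2^{11}$. If $D_2=2$, parity gives $D_i\le\delta_i$ for $i\le10$. If $D_2=1$, then $\prod_{i\le10}D_i/\delta_i\le\frac12\cdot\frac32\cdot\frac54<1$.
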